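# The positive levels of the tensor hierarchy algebra $S(E_4)$: a proof of Cederwall's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cederwall showed that the part of the Borcherds superalgebra $\mathcal B(E_4)$ at levels $\ge3$ is freely generated by the coadjoint module of $E(5,10)$. He conjectured that $\mathcal B(E_4)$ and the tensor hierarchy algebra $S(E_4)$ agree at all positive levels, which would extend his theorem to $S(E_4)$. We prove this conjecture and its analogues for $E_3$ and $E_5$. We then identify the free generators with the coadjoint module equivariantly for all of $E(5,10)$, and describe $S(E_4)$ at every level.

## 1. Introduction

### Known results

The theorem of [1] states that $\mathcal B_{\ge3}(E_4)$ is freely generated by the coadjoint module of $E(5,10)$. The generators are identified there through their $\mathfrak{sl}_5$-partition function. The analogous freeness for $E_5$ is due to Movshev and Schwarz [9, 10]. Both fit into the general Koszul duality results of Gorodentsev–Khoroshkin–Rudakov [8] and Cederwall–Jonsson–Palmkvist–Saberi [2].

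These results concern $\mathcal B$. For the tensor hierarchy algebra $S$, the following was known.

- $S_+(E_n)$ is a quotient of $\mathcal B_+(E_n)$ (Palmkvist [4]).
- For $4\le n\le7$ the two agree up to level $11-n$. Palmkvist [3] asked whether they agree at all levels.
- The quotient can be proper. This happens for $E_8$ at level 2 [4], and it is reported in [1] to happen for $E_6$. See also [6, §5.4].
- $S(E_n)$ has an invariant pairing of levels $q$ and $9-n-q$ [4, 7].

The equality $S_+(E_4)=\mathcal B_+(E_4)$ is conjectured in [1, §4.1]. I know of no earlier proof.

### New results

**Theorem A.** *For $n=3,4,5$, the surjection $\mathcal B_+(E_n)\to S_+(E_n)$ is an isomorphism. In particular, $S_{\ge3}(E_n)$ is a free Lie superalgebra.*

The case $n=4$ is Cederwall's conjecture. The cases $n=4,5$ answer Palmkvist's question for maximal supergravity in seven and six dimensions.

Let $\mathcal E$ be $E(5,10)$ with polynomial coefficients, graded as in [1] so that its levels are $\le2$. For a graded module $W$, let $W^\vee$ be the graded dual module with $(W^\vee)_q=(W_{5-q})^*$. Write $\mathrm{Lie}^k$ for the length-$k$ part of a free Lie superalgebra.

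**Theorem B.** *Let $S=S(E_4)$, let $F=S_{\ge3}$, and let $\mathcal N$ be the normaliser of $F$ in $S$.*

1. *$\mathcal N/F\cong\mathcal E$, and this extension has no level-preserving splitting.*
2. *$F$ is free, and $F/[F,F]\cong\mathcal E^\vee$ as a module over $\mathcal E=\mathcal N/F$.*
3. *$S$ has an exhaustive, separated, decreasing Lie filtration $(S^{(k)})_{k\in\mathbb Z}$ with $S^{(0)}=\mathcal N$ and $S^{(1)}=F$. For $k\geq1$, as $\mathcal E$-modules,*
$$\mathrm{gr}^kS\cong\mathrm{Lie}^k(\mathcal E^\vee),\qquad \mathrm{gr}^{1-k}S\cong\mathrm{Lie}^k(\mathcal E^\vee)^\vee .$$
4. *Let $\ell_j$ be the Lucas numbers and $\mathrm m$ the Möbius function. For $q\ge3$,*
$$\dim S_q=\dim S_{5-q}=\frac1q\sum_{j\mid q}(-1)^{q+j}\,\mathrm m(q/j)\,\ell_{2j}=5,\,10,\,24,\,55,\,120,\,270,\dots$$

Section 8 adds a short observation on $E(3,6)$ and $E(3,8)$, about which [1] also asks.

As in the Gabber–Kac theorem [14], we use an invariant form to constrain possible extra relations. For $E_4$ the form is odd and gives no quadratic Casimir operator. We use instead the cobracket that Drinfeld attaches to a Manin pair [15], lifted to the free algebra. It forces a lowest relation to contain one specific word, and the level $-1$ generators then exclude that word.

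## 2. Definitions

We work over $\mathbb C$, and parity is level mod 2. Fix $n\in\{3,4,5\}$ and put $d=9-n$. Let $R(\mu)$ be the irreducible $\mathfrak g$-module of highest weight $\mu$, in Bourbaki's numbering. For $n=3$, the weights $\omega_1,\omega_2$ belong to $\mathfrak{sl}_3$, and $\omega_4$ denotes the fundamental weight of $\mathfrak{sl}_2$.

| $n$ | $\mathfrak g$ | $\lambda$ | $\Theta$ | $R(\omega_4)^*\otimes R(\omega_1)$ |
|---|---|---|---|---|
| 3 | $\mathfrak{sl}_3\oplus\mathfrak{sl}_2$ | $\omega_2+\omega_4$ | $R(\omega_1+\omega_4)\oplus R(2\omega_2+\omega_4)$ | $R(\omega_1+\omega_4)$ |
| 4 | $\mathfrak{sl}_5$ | $\omega_3$ | $R(2\omega_1)\oplus R(\omega_3+\omega_4)$ | $R(2\omega_1)\oplus R(\omega_2)$ |
| 5 | $\mathfrak{so}_{10}$ | $\omega_5$ | $R(\omega_1+\omega_5)$ | $R(\omega_1+\omega_5)\oplus R(\omega_4)$ |

Let $L_1=R(\lambda)$, with highest weight vector $e_0$, and let $X$ be the group orbit of $e_0$. The algebra $L=\mathcal B_+(E_n)$ is generated by the odd space $L_1$ with the relations $[e,e]=0$ for $e\in X$ [4, §4.2]. These relations span $R(2\lambda)$.

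Level $-1$ of $S$ is the embedding tensor representation [4, 5],
$$\Theta=\{f\in\mathrm{Hom}(L_1,\mathfrak g): f(e)\,e=0\text{ for all }e\in X\}.$$
Its standard decomposition is given in the table. From the last column,
$$\dim\mathrm{Hom}_{\mathfrak g}(L_1\otimes R(\omega_1),R(\omega_4))=\dim\mathrm{Hom}_{\mathfrak g}(\Theta\otimes R(\omega_4),R(\omega_1))=1.\tag{1}$$

With $[f,e]=f(e)$, the space $\Theta\oplus\mathfrak g\oplus L_1$ is a local Lie superalgebra. The maximal graded Lie superalgebra it generates has free positive part [11, §1.2]. Since $[f,[e,e]]=2f(e)e=0$ for $e\in X$, it has a quotient $G$ with the same local part and with $G_+=L$.

The algebra $S=S(E_n)$ is the quotient of $G$ by the largest graded ideal meeting the local part trivially [4, 5]. Thus $S_+=L/J$, where $J$ is a graded $\mathfrak g$-stable ideal of $L$ satisfying
$$J_1=0,\qquad[\Theta,J]\subset J.$$
Theorem A says that $J=0$.

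**Lemma 1.** *Let $h$ be a Cartan element with $\lambda(h)=0$. There is $f_h\in\Theta$ of weight $-\lambda$ with $[f_h,e_0]=h$.*

These elements are combinations of the generators $f_{0j}$ of [1, 5]. Here is a direct construction.

*Proof.* Let $\mathfrak u$ be the nilradical opposite to the stabiliser of $\mathbb Ce_0$. It is abelian in all three cases. We have $L_1=\bigoplus_i\mathfrak u^ie_0$, and $y\mapsto ye_0$ is injective on $\mathfrak u$.

Put $f_h(e_0)=h$, $f_h(ye_0)=[y,h]$, and $f_h(\mathfrak u^ie_0)=0$ for $i\ge2$. For $e=\exp(y)e_0$ we get $f_h(e)=\mathrm{Ad}(\exp y)h$, so $f_h(e)e=0$. Multiples of such $e$ are dense in $X$. ∎

We will use the resulting identity
$$[h,x]=[e_0,[f_h,x]]+[f_h,[e_0,x]].\tag{2}$$

Put $\Lambda=\mathbb Z\omega_1+\{\omega_2,\omega_4\}$. By inspection:

- **(W1)** No $\mu\in\Lambda\cup\{\omega_1\}$ is proportional to $\lambda$. Hence there is $h$ with $\lambda(h)=0$ and $\mu(h)\ne0$.
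- **(W2)** $(\Lambda+\lambda)\cap\Lambda=\emptyset$.

## 3. The free subalgebra of $L$

Put $F=L_{\ge3}$. Choose a graded $\mathfrak g$-stable complement $V$ of $[F,F]$ in $F$. Each $P\in L_2$ induces an operator $\partial_P$ on $V\cong F/[F,F]$. The next proposition collects known facts.

**Proposition 2.** *We have $L_2=R(\omega_1)$. The algebra $F$ is free on $V$, and $V_q=R(\mu_q)$, where*
$$\mu_{3+2i}=i\omega_1+\omega_4,\qquad\mu_{4+2i}=i\omega_1+\omega_2\qquad(i\ge0).$$
*For $P\ne0$, the operator $\partial_P$ is injective.*

*Proof.* The coordinate ring $A$ of $\overline X$ is Koszul with dual $U(L)$. By [8, §3], the level-$q$ part of $H_i(L_{\ge2})$ is dual to $\mathrm{Tor}^{\mathrm{Sym}L_1^*}_{q-i}(A,\mathbb C)_q$. In each case $L_{\ge2}$ is generated by $L_2=R(\omega_1)$ and $L_3=R(\omega_4)$, with the following relations.

- For $n=3$, the Hilbert–Burch resolution has Betti numbers $1,3,2$ in degrees $0,2,3$. So there are no relations.
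- For $n=4$, the Pfaffian resolution has Betti numbers $1,5,5,1$ in degrees $0,2,3,5$. So $H_3(L_{\geq2})=0$, and the only relation is $\sum_m[P_m,\xi^m]=0$, in dual bases of $L_2$ and $L_3$.
- For $n=5$, the relations are the super-Yang–Mills equations [10, Proposition 1].

Let $\mathcal P=\mathrm{Sym}L_2=U(L_{\ge2}/F)$. Apply $\mathbb C\otimes_{U(F)}-$ to the minimal free $U(L_{\ge2})$-resolution of $\mathbb C$. The result computes $H_*(F)$:
$$\cdots\to\mathcal P\otimes\mathrm{Rel}\to\mathcal P\otimes(L_2\oplus L_3)\to\mathcal P.$$
The last map is multiplication on $\mathcal P\otimes L_2$ and zero on $\mathcal P\otimes L_3$.

For $n=4$ the preceding map is $1\mapsto\sum P_m\otimes\xi^m$, which is injective. So $H_2(F)=0$ for $n=3,4$, and $F$ is free. For $n=5$ the preceding map consists of the symbols of the Maxwell and Dirac operators, and freeness is the theorem of Movshev and Schwarz ([9]; see also [2]).

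The middle homology $V$ consists of the derivatives of $L_3$ and of the field strength $\Lambda^2L_2$, modulo the Bianchi identities and the linearised relations. These are the stated modules.

In particular, $V$ is generated over $\mathcal P$ by $V_3$ and $V_4$. So $L_2\otimes V_q\to V_{q+2}$ is the Cartan product. By Borel–Weil this is a product of sections of line bundles on an irreducible variety, so it has no zero divisors. ∎

**Notation.** Let $P_1,P_2,\dots$ be a weight basis of $L_2$ with $P_1$ highest, and put $\partial_m=\partial_{P_m}$. Choose highest weight vectors $v_q\in V_q$ with $v_{q+2}=\partial_1v_q$. Extend them to a basis of $V$ homogeneous in level and weight. We call its elements *letters*.

Inside $U(F)=T(V)$, the algebra $F=\bigoplus_{k\geq1} F^k$ is graded by word length. The subspaces $F^{(k)}=\bigoplus_{j\ge k}F^j$ form its lower central series, so they are ideals of $L$. Each $w\in F$ has a unique expansion by last letters,
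$$w=\sum_bw_b\,b,\qquad w_b\in T(V).$$

**Lemma 3.**

(a) *If a letter $b$ occurs in $w\in F$, then $w_b\ne0$.*

(b) *If $V',V''$ are spanned by disjoint sets of letters, then $u\otimes v\mapsto\mathrm{ad}(u)v$ is injective on $T(V')\otimes V''$.*

(c) *If $y\in F$ satisfies $[y,b]=0$ for a letter $b$, then $y$ is a polynomial in $b$.*

(d) *Let $\mathfrak f$ be a Lie superalgebra, and let $\eta$ be a homogeneous vector in an $\mathfrak f$-module $W$, with annihilator $\mathfrak c\subset\mathfrak f$. Let $U(\mathfrak f)v$ be a free module on a homogeneous generator $v$. If $u\in U(\mathfrak f)$ satisfies $u\cdot(v\otimes\eta)=uv\otimes\eta$, then $u\in U(\mathfrak c)$.*

*Proof.* (a) Let $D$ be the derivation counting occurrences of $b$. Then $Dw=\mathrm{ad}(w_b)b$, since both sides are derivations in $w$ and agree on $V$. If $b$ occurs in $w$, then $Dw\ne0$.

(b) We have $\mathrm{ad}(u)v=uv+{}$(words ending in $V'$).

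(c) We may take $y$ homogeneous. From $yb=\pm by$ we get $y=by'$. Cancel $b$ and use induction in $T(V)$.

(d) Let $u$ have PBW degree $r\ge1$ and symbol $\sigma$. Extend a homogeneous basis of $\mathfrak c$ to one of $\mathfrak f$ by elements $y_i$. Modulo $U_{\le r-2}v\otimes W$,
$$u\cdot(v\otimes\eta)-uv\otimes\eta\equiv\sum_i\pm\frac{\partial\sigma}{\partial y_i}\,v\otimes y_i\eta ,$$
with right derivatives. The $y_i\eta$ are linearly independent, so $\sigma\in\mathrm{Sym}^r\mathfrak c$. Subtract an element of $U(\mathfrak c)$ with symbol $\sigma$ and use induction. ∎

**Lemma 4.** *For $f\in\Theta$, let $I_f$ be the ideal of $F$ generated by the spaces $\partial_PV$ with $P\in[f,L_3]$. For $k\ge1$,*
$$[f,F^{(k+1)}]\subset(I_f\cap F^k)+F^{(k+1)}.$$

*Proof.* Apply the derivation $\mathrm{ad}f$ to a Lie monomial of length $j\ge k+1$. A letter of level $\ge4$ is sent into $F$, and the resulting term lies in $F^{(j)}$.

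A letter of level 3 is sent to some $P\in[f,L_3]$, which is then bracketed with a submonomial. Since $[P,b]\equiv\partial_Pb$ mod $F^{(2)}$, the Leibniz rule puts this term in $(I_f\cap F^{j-1})+F^{(j)}$. ∎

## 4. The generators survive in $S$

Define the *twist* of a vector of level $q$ and weight $\mu$ to be $q-\frac d2c(\mu)$, where $c(\mu)$ is the coefficient of the simple root $\alpha_1$ in $\mu$. Twist is additive under brackets. For $n=3,4,5$, the values of $c$ on $(\omega_1,\omega_2,\omega_4,\lambda)$ are respectively
$$(\tfrac23,\tfrac13,0,\tfrac13),\qquad(\tfrac45,\tfrac35,\tfrac15,\tfrac25),\qquad(1,1,\tfrac12,\tfrac12).$$
It follows that:

- $e_0$, $f_h$ and $P_1$ have twist $0$, and $P_m$ has positive twist for $m\ge2$;
- each $v_q$ has twist $d/2$, and every letter has twist $\ge d/2$;
- an element of $F$ of twist $d/2$ lies in $V$.

Put $v_2=P_1$ and $\mu_2=\omega_1$.

**Proposition 5.** *We have $[\Theta,v_q]\ne0$ for all $q\ge2$, and $J\subset F^{(2)}$. In particular, $S_q=L_q$ for $1\le q\le5$.*

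*Proof.* The element $[e_0,v_2]\in F$ has twist $0$, so it vanishes. For $q\ge3$, the element $[e_0,v_q]$ has twist $d/2$, so it lies in $V_{q+1}$. It is killed by the positive root vectors, and its weight $\mu_q+\lambda$ differs from $\mu_{q+1}$ by (W2). So it vanishes too.

By (2) and (W1), for every $q\ge2$ there is $h$ with
$$v_q=[e_0,[f_h,v_q]].\tag{3}$$
This proves the first claim. It also gives $J_2=0$, since $J_1=0$ and $L_2$ is irreducible.

Suppose $q$ is minimal with $J_q\not\subset F^{(2)}$. As $V_q$ is irreducible, $J_q$ contains a weight vector congruent to $v_q$ mod $F^{(2)}$. By its twist, this vector equals $v_q$. Then (3) gives $v_q\in[e_0,J_{q-1}]\subset F^{(2)}$, a contradiction. ∎

We next give a short proof that the invariant form of [4, 7] exists in our three cases.

**Proposition 6.** *$S$ has a nondegenerate bilinear form, pairing $S_q$ with $S_{d-q}$, such that*
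$$([x,z],a)=-(-1)^{|x||z|}(z,[x,a]).$$

*Proof.* A nonzero graded ideal of $S$ meets the local part, and therefore contains $L_1$. By Lemma 1 it contains all $h$ with $\lambda(h)=0$, hence $\mathfrak g$, and hence $\Theta$. So $S$ is an irreducible graded $S$-module.

Let $C_q=(S_{d-q})^*$, with action $(x\phi)(a)=-(-1)^{|x|q}\phi([x,a])$ for $\phi\in C_q$. Then $C$ is also an irreducible graded module. We need an isomorphism $S\to C$.

By Proposition 5, $C_2,C_3,C_4$ are $R(\omega_1),R(\omega_4),R(\omega_2)$. Also $S_1C_2\ne0$, because $[S_1,S_{d-3}]\neq0$. By (1) there are $\mathfrak g$-isomorphisms $\Phi_q:S_q\to C_q$ for $q=2,3$, and a scalar $\kappa$, such that
$$e\,\Phi_2(y)=\Phi_3[e,y],\qquad f\,\Phi_3(z)=\kappa\,\Phi_2[f,z]\qquad(e\in S_1,\ f\in\Theta).$$

By (W2), $e_0\Phi_3(v_3)=0$. Take $h$ as in (3) for $q=3$, so that $\mu_3(h)=1$. Then
$$\Phi_3(v_3)=h\,\Phi_3(v_3)=e_0f_h\Phi_3(v_3)=\kappa\,\Phi_3(v_3).$$
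Hence $\kappa=1$.

Let $\Gamma_2,\Gamma_3\subset S\oplus C$ be the graphs of $\Phi_2,\Phi_3$. Put $\Gamma_{q+1}=S_1\Gamma_q$ for $q\ge3$, and $\Gamma_{q-1}=\Theta\,\Gamma_q$ for $q\le2$. Using $fe=[f,e]-ef$, induction gives $S_{\pm1}\Gamma_q\subset\Gamma_{q\pm1}$ for all $q$. So $\Gamma=\bigoplus\Gamma_q$ is a submodule.

It contains neither $S$ nor $C$, and projects nontrivially to both. By irreducibility it is the graph of an isomorphism. ∎

## 5. The shape of a lowest relation

**In Sections 5 and 6 we assume $J\ne0$.** Let $k$ be the largest integer with $J\subset F^{(k)}$. By Proposition 5, $k\ge2$. Let $M\subset F^k$ be the space of length-$k$ components of elements of $J$. It is a nonzero graded $\mathfrak g$-module. Let $p$ be its lowest level.

### The cobracket

Let $(a_\alpha)$ be a homogeneous weight basis of $S_{\le2}$ containing the $P_m$. Let $(z^\alpha)$ be the dual basis of $S_{\ge d-2}$, so $(z^\alpha,a_\beta)=\delta^\alpha_\beta$. Write $\eta^m\in L_{d-2}$ for the element dual to $P_m$. Put $\eta=\eta^1$, which has weight $-\omega_1$. Define
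$$\Omega=-\sum_\alpha(-1)^{d|a_\alpha|}\,a_\alpha\otimes z^\alpha\ \in\ \prod_{q}S_q\otimes S_{d-q}.$$
For $x\in S_{\ge3}$ we claim that
$$x\cdot\Omega=-\sum_\beta(-1)^{d|a_\beta|}\,[x,a_\beta]_{\ge3}\otimes z^\beta,\tag{4}$$
where the subscript denotes projection to levels $\geq3$. The sum is finite.

Indeed, by invariance of the form, the action on the second factor contributes to the coefficient of $z^\beta$ the term
$$-\sum_\alpha(-1)^{(d+|x|)|a_\alpha|}([x,z^\alpha],a_\beta)\,a_\alpha=(-1)^{d|a_\beta|}[x,a_\beta]_{\le2}.$$
This cancels the part at levels $\le2$ of the action on the first factor, which proves (4).

Let $H=L_{\ge d-2}$, and let $\pi:L\to S_+$ be the projection. For each letter $b$, choose a level-homogeneous lift $\delta(b)\in F\otimes H$ of $\pi(b)\cdot\Omega$. By (4) we can take
$$\delta(b)\in\sum_m[P_m,b]\otimes\eta^m+F\otimes L_{>d-2}.\tag{5}$$
For $x\in F$ put $\delta(x)=\sum_bx_b\cdot\delta(b)$, using the diagonal adjoint action of $U(F)$. Then $(\pi\otimes\pi)\delta(x)=\pi(x)\cdot\Omega$. Therefore
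$$\delta(J)\subset J\otimes H+F\otimes J.\tag{6}$$

### Its leading term

Give $L_2$ length $0$, and let $\varepsilon$ be the smallest length occurring in $H$. For $n=5$ we have $\varepsilon=0$ and $\eta\in L_2$. For $n=3,4$ we have $\varepsilon=1$, and $\eta$ is a multiple of a letter.

Extend each $\partial_P$ to a length-preserving derivation of $F$. Let $\mathcal L=L_2\oplus F$ be the $F$-module in which $y\in F$ acts on $F$ by the bracket and on $L_2$ by $P\mapsto-\partial_Py$. This is the associated graded of the $F$-module $L_{\ge2}$. Its parts of length 0 and 1 are $\mathcal L^0=L_2$ and $\mathcal L^1=V$.

Let $\delta_0(b)\in V\otimes\mathcal L^\varepsilon$ be the component of $\delta(b)$ of total length $1+\varepsilon$. Put
$$\delta_0(w)=\sum_bw_b\cdot\delta_0(b)\in F\otimes\mathcal L.$$
If $x\in J$ has length-$k$ component $w$, then $\delta_0(w)$ is the component of $\delta(x)$ of total length $k+\varepsilon$. So (6) gives
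$$\delta_0(M)\subset\begin{cases}M\otimes L_2,&n=5,\\ M\otimes V+V\otimes M,&n=3,4.\end{cases}\tag{7}$$

**Proposition 7.** *The case $n=5$ is impossible. For $n=3,4$, let $w\in M_q$ be a highest weight vector, and let $N$ be the largest level of a letter occurring in $w$. If*
$$N\ge q-p+d-1,$$
*then $w_{v_N}$ is a nonzero multiple of $\eta^{k-1}$. In particular, $w$ has weight $\mu_N-(k-1)\omega_1\in\Lambda$.*

*Proof.* Take $w$ and $N$ as stated, with no condition on $N$ if $n=5$. Put $u=w_{v_N}$. It lies in $T'=T(V_{\le N})$ and has length $k-1\ge1$.

We first show that $u\neq0$. By Lemma 3(a), the tensor $\sum_{b\in V_N}w_b\otimes b$ is nonzero. It defines a map $V_N^*\to T'$ commuting with the positive root vectors. These generate $V_N^*$ from the vector dual to $v_N$, so $u\ne0$.

Let $\Pi:F\to T'v_{N+2}$ keep the words that end in $v_{N+2}$ and have all other letters in $V_{\le N}$. For $b\in V_{\le N}$ we have $\Pi[b,y]=b\,\Pi(y)$. So $\Pi$ is a map of $T'$-modules.

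Let $b$ be a letter of level $\le N$. By comparing weights, $v_{N+2}$ occurs in $\partial_mb$ only if $m=1$ and $b=v_N$. By (5), $(\Pi\otimes1)\delta_0(b)$ is therefore $v_{N+2}\otimes\eta$ for $b=v_N$, and zero otherwise. Hence
$$(\Pi\otimes1)\delta_0(w)=u\cdot(v_{N+2}\otimes\eta).$$

Now apply (7). For $n=3,4$, the term $V\otimes M$ contributes an element of $v_{N+2}\otimes M_{q+d-2-N}$. This is zero because $q+d-2-N<p$. So in all cases
$$u\cdot(v_{N+2}\otimes\eta)\in T'v_{N+2}\otimes\mathcal L^\varepsilon .$$
Every term on the left other than $uv_{N+2}\otimes\eta$ has second factor of length $>\varepsilon$. Thus $u\cdot(v_{N+2}\otimes\eta)=uv_{N+2}\otimes\eta$. By Lemma 3(d), $u\in U(\mathfrak c)$, where $\mathfrak c$ is the annihilator of $\eta\in\mathcal L$ in the free Lie superalgebra on $V_{\le N}$.

For $n=3,4$, Lemma 3(c) gives $u\in\mathbb C\eta^{k-1}$, as claimed.

For $n=5$ we have $\mathfrak c\subset\ker\partial_\eta$. The operator $\partial_\eta$ is injective on $V$. It is then injective on each $V^{\otimes j}$, $j\geq1$, as one sees from the terms whose first letter has maximal level. So $\mathfrak c=0$ and $u$ is a scalar, a contradiction. ∎

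## 6. Proof of Theorem A

Proposition 7 settles $n=5$. Let $n\in\{3,4\}$. Choose a highest weight vector $w\in M_p$, of weight $\mu$, and choose $x\in J_p$ with $x-w\in F^{(k+1)}$. Let $N$ be the largest level of a letter in $w$. Since $M_{p-1}=0$,
$$[\Theta,x]\subset F^{(k+1)}.\tag{8}$$

**Step 1: $N\ge d-1$.** Suppose $N\le d-2$, so in particular $N\le4$. By (8) and Lemma 4, for every $f\in\Theta$,
$$[w,f]=\sum_b\mathrm{ad}(w_b)[b,f]\ \in\ (I_f\cap F^k)+F^{(k+1)}.\tag{9}$$

The map $\Theta\to\mathrm{Hom}(L_3,L_2)$ is nonzero by Proposition 5. By the table, it is onto for $n=3$, and its image is $\mathrm{Sym}^2L_2\subset L_2\otimes L_2$ for $n=4$. In both cases, for any letter $b$ of level 3 there is $f\in\Theta$ which kills the other letters of level 3 and has $[b,f]=P\ne0$.

Expand $w_b=\sum_cw_{bc}\,c$ by last letters. The component of (9) of length $k-1$ says that
$$\sum_c\mathrm{ad}(w_{bc})\,\partial_Pc=0.$$
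The operator $\partial_P$ maps $V_{\le4}$ injectively into $V_{\ge5}$, so Lemma 3(b) gives $w_b=0$. By Lemma 3(a), no letter of level 3 occurs in $w$. For $n=4$ this is already a contradiction.

For $n=3$, all letters of $w$ now lie in $V_4$. Then $[w,f]$ has length $k$ and involves only $V_{\le4}$. Every word of an element of $I_f$ contains a letter of level $\ge5$, so (9) gives $[w,f]=0$.

The map $\Theta\to\mathrm{Hom}(L_4,L_3)=R(\omega_1+\omega_4)$ is nonzero by Proposition 5, hence onto. Lemma 3(b) then gives $w_b=0$ for every $b$, a contradiction.

**Step 2: the distinguished word.** By Step 1, Proposition 7 applies to $w$. So $w$ contains the word $\eta^{k-1}v_N$, and
$$\mu=\mu_N-(k-1)\omega_1\in\Lambda.$$
Since $\mu$ is dominant, $N\ge3+2(k-1)$. Therefore
$$p=N+(k-1)(d-2)\ge3+(k-1)d.\tag{10}$$

**Step 3: $[e_0,x]\in F^{(k+1)}$.** Let $w'\in M_{p+1}$ be the length-$k$ component of $[e_0,x]$, equivalently of $[e_0,w]$. Suppose $w'\ne0$. Then $w'$ is a highest weight vector of weight $\mu+\lambda$, which is not in $\Lambda$ by (W2).

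By Proposition 7, all letters of $w'$ must then have level $\le d-1$. So $p+1\le k(d-1)$, and (10) gives $k\le d-4$.

This leaves only $n=3$, $k=2$, $p=9$. In that case $\mu=\omega_4$ and
$$w'\in[V_5,V_5]\cong\mathrm{Sym}^2R(\omega_1+\omega_4)=R(2\omega_1+2\omega_4)\oplus R(\omega_2).$$
Neither summand has highest weight $\mu+\lambda=\omega_2+2\omega_4$. Hence $w'=0$.

**Step 4: the contradiction.** By (W1), choose $h$ with $\lambda(h)=0$ and $\mu(h)=1$. By (2),
$$w\equiv[h,x]=[e_0,[f_h,x]]+[f_h,[e_0,x]]\pmod{F^{(k+1)}}.$$
The first term lies in $F^{(k+1)}$ by (8). The second lies in $(I_{f_h}\cap F^k)+F^{(k+1)}$ by Step 3 and Lemma 4. Hence $w\in I_{f_h}$.

Since $f_h$ has twist $0$, the space $[f_h,L_3]$ is spanned by vectors of positive twist. So $I_{f_h}$ is generated by elements of $V_{\ge5}$ of twist $>d/2$. Every word of $w$ therefore contains a letter of level $\ge5$ and twist $>d/2$.

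But $\eta$ has level $\le4$ and $v_N$ has twist $d/2$. So the word $\eta^{k-1}v_N$ cannot occur in $w$, contradicting Step 2.

Thus $J=0$. Freeness of $S_{\ge3}$ follows from Proposition 2. ∎

## 7. Proof of Theorem B

Let $n=4$. By Theorem A, $S_{\ge3}=F$ is free on $V$. For a graded subspace $Y\subset S$, write $Y^\perp=\{a:(Y,a)=0\}$. Since $d=5$, we have $F^\perp=F$.

**Parts 1 and 2.** By invariance of the form, $[F,a]\subset F$ if and only if $([F,F],a)=0$. Thus $\mathcal N=[F,F]^\perp$. The form induces a nondegenerate $\mathcal N$-invariant pairing
$$F/[F,F]\ \times\ \mathcal N/F\longrightarrow\mathbb C.\tag{11}$$

The algebra $\mathcal E$ consists of the divergence-free vector fields and closed 2-forms in five variables. It has no proper nonzero graded ideals [12]. Its levels are
$$\mathcal E_{2-2i}=R(\omega_1+i\omega_4),\qquad\mathcal E_{1-2i}=R(\omega_3+i\omega_4)\qquad(i\ge0).$$

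It is generated by its local part $\mathcal E_{-1}\oplus\mathfrak g\oplus L_1$. Indeed, all levels are irreducible and $[\mathcal E_1,\mathcal E_1]\ne0$. Moreover, $x_1\,dx_1\wedge dx_2\in\mathcal E_{-1}$ has nonzero bracket with each $x_3^i\,\partial/\partial x_1$ and each $x_3^i\,dx_3\wedge dx_4$. So $\mathcal E$ is the minimal graded algebra with this local part.

Following [1, §4.2], regard $\mathcal E_{-1}$ as the summand $R(\omega_3+\omega_4)$ of $\Theta$. It does not occur in $\mathrm{Hom}(L_3,L_2)$, so it kills $L_3$.

Let $\mathcal K\subset S$ be the subalgebra generated by $\mathcal E_{-1}\oplus\mathfrak g\oplus L_1$. Then $F\subset\mathcal K\subset\mathcal N$. By minimality, $\mathcal K/F$ surjects onto $\mathcal E$. Using (11) and Proposition 2,
$$\dim\mathcal E_q\le\dim(\mathcal K/F)_q\le\dim(\mathcal N/F)_q=\dim V_{5-q}=\dim\mathcal E_q .$$
So $\mathcal N/F\cong\mathcal E$, and (11) gives the $\mathcal E$-module isomorphism $F/[F,F]\cong\mathcal E^\vee$.

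A level-preserving splitting would force $[L_2,L_2]=0$. But $[L_2,L_2]=V_4\ne0$.

**Part 3.** For $k\ge1$ put $S^{(k)}=F^{(k)}$ and $S^{(2-k)}=(F^{(k)})^\perp$. The two definitions agree for $k=1$. The filtration is exhaustive and separated because $F^{(k)}\subset S_{\ge3k}$.

By invariance, for $j\le0$,
$$S^{(j)}=\{a:[F,a]\subset S^{(j+1)}\}.\tag{12}$$
Hence $[F,S^{(j)}]\subset S^{(j+1)}$ for all $j$. This gives $[S^{(i)},S^{(j)}]\subset S^{(i+j)}$ whenever $i\ge1$ or $j\ge1$.

For $i,j\le0$, use downward induction on $i+j$. We have
$$[F,[S^{(i)},S^{(j)}]]\subset[S^{(i+1)},S^{(j)}]+[S^{(i)},S^{(j+1)}]\subset S^{(i+j+1)},$$
and (12) applies.

Freeness gives $\mathrm{gr}^kS=\mathrm{Lie}^k(F/[F,F])$ for $k\geq1$, equivariantly for $\mathcal N/F$. The form pairs this space nondegenerately and invariantly with $\mathrm{gr}^{1-k}S$.

**Part 4.** Koszul duality with the coordinate ring of $\mathrm{Gr}(2,5)$ gives
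$$\prod_{q\ge1}(1-t^q)^{(-1)^q\dim L_q}=\frac{1+3t+t^2}{(1-t)^7}.$$
Taking logarithms,
$$\sum_{j\mid q}(-1)^jj\dim L_j=(-1)^q\ell_{2q}-7.$$
Möbius inversion, Theorem A and Proposition 6 give the formula. ∎

## 8. The algebras $E(3,6)$ and $E(3,8)$

In [1], similar relations are expected for these two algebras. Freeness and the module structure carry over, but the module is no longer the coadjoint one.

**Proposition 8.** *Let $(\mathfrak e,r)$ be $(E(3,6),2)$ or $(E(3,8),3)$, and let $Y=S_{>r}(E_3)$. Then $Y$ is free, and there is a graded extension*
$$0\to Y\to\hat{\mathfrak e}\to\mathfrak e\to0\qquad\text{with }\hat{\mathfrak e}_+=S_+(E_3).$$
*The resulting graded $\mathfrak e$-module $Y/[Y,Y]$ is not a shift of the coadjoint module.*

*Proof.* By Theorem A, $Y=L_{>r}$. This is a graded subalgebra of the free algebra $L_{\ge2}$, so it is free.

By [12, 13], $\mathfrak e$ is generated by its local part, with $\mathfrak e_0=\mathfrak g\oplus\mathbb C$ and $\mathfrak e_1=L_1$. Its positive levels have dimensions $6,3$ for $r=2$ and $6,3,2$ for $r=3$. Hence $\mathfrak e_+=L/L_{>r}$.

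Consider the maximal algebra with the local part of $\mathfrak e$. The kernel of its map to $\mathfrak e$ is a sum of two ideals, $K_-$ at levels $\le-2$ and $K_+$ at levels $\ge2$. The subspace $R(2\lambda)\subset K_+$ at level 2 is killed by level $-1$. Dividing by $K_-$ and by the ideal generated by $R(2\lambda)$ gives $\hat{\mathfrak e}$.

The lowest level of $Y/[Y,Y]$ has dimension 2 for $r=2$ and 3 for $r=3$. For the coadjoint module these dimensions are 3 and 2. ∎
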